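# A short proof of Hästö's theorem on the (p,q)-relative metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hästö determined all exponents for which |x−y|/A_p(|x|,|y|)^q is a metric, where A_p is the power mean. We give a short, self-contained proof. On a ray, the defect in the triangle inequality is an integral of (p+q−1) sinh τ + sinh((2p−1)τ) against a positive weight, and both sharp bounds on p are visible in this expression. The passage from a ray to the whole space amounts to checking a piecewise linear inequality at three points.

## 1. Introduction

Let $X\neq\{0\}$ be a real inner product space, for example $\mathbb R^n$. For $s,t\ge 0$ let
$$A_p(s,t)=\Big(\frac{s^p+t^p}{2}\Big)^{1/p}.$$
As usual, $A_0(s,t)=\sqrt{st}$, $A_{-\infty}=\min$, $A_\infty=\max$, and $A_p(s,t)=0$ if $p\le0$ and $st=0$. The *(p,q)-relative distance* is
$$\rho_{p,q}(x,y)=\frac{|x-y|}{A_p(|x|,|y|)^q}\quad(x\ne y),\qquad \rho_{p,q}(x,x)=0.$$
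Metrics are finite-valued throughout.

**Theorem** (Hästö [3, Theorem 1.1]). *Let $p\in[-\infty,\infty]$ and $q\in\mathbb R\setminus\{0\}$. Then $\rho_{p,q}$ is a metric on $X$ if and only if*
$$0<q\le 1\qquad\text{and}\qquad p\ge\max\Big\{1-q,\ \frac{2-q}{3}\Big\}.\tag{1}$$

### Previous work

For $q=1$ and $p\ge1$, Li [6] proved the triangle inequality on $\mathbb R$. It was extended to $\mathbb C$ by Day for $p=\infty$ (see [3]) and by Barrlund [1] for $1\le p<\infty$. Ptolemy's inequality had been applied to related distances earlier, for instance by Klamkin and Meir [5].

The simplest proof of the full theorem that I know of is Hästö's own. It has three stages.

1. Ptolemy's inequality reduces the problem to a half-line [3, §3].
2. Comparison of the denominator with a power of a Stolarsky mean gives one sufficient condition and two necessary ones [3, §3].
3. A sharp monotonicity theorem is proved for the ratio of a power mean to a Stolarsky mean [3, §4].

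The third stage is the hard one. It treats $q=1$, $q\le\frac12$ and $\frac12<q<1$ separately. The last range needs two nested concavity arguments in the parameter $p$ and two auxiliary logarithmic inequalities. Necessity uses third derivatives and Lin's theorem on the logarithmic mean. Monotonicity of such ratios of means was later studied more generally [4, 7].

Separately, Cao Labora, Fernández, Tojo and Villanueva [2, §4.1] showed that a nonnegative mixed partial derivative implies the triangle inequality for three real numbers taken in increasing order. They applied this to $\rho_{p,1}$ on $\mathbb R$ for $1\le p<\infty$ [2, Example 5.2].

### What is new

The theorem is Hästö's, and the contribution here is the proof.

- The main observation is that the mixed-derivative test, in general only a sufficient condition, is sharp for this two-parameter family. The mixed derivative collapses to two terms, and the resulting identity (2) replaces stages 2 and 3 entirely. The only estimate needed for its sign is $\sinh(\lambda\tau)\le\lambda\sinh\tau$ for $0\le\lambda\le1$ and $\tau\ge0$. No auxiliary means appear, and $q=1$ is not a special case.
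- For stage 1 we keep Hästö's idea of combining the triangle and Ptolemy inequalities. A piecewise linearity argument replaces the algebraic elimination in [3].

Section 2 contains the whole proof and uses no result from the references. Section 3 contains two complements that the proof does not need.

## 2. Proof of the theorem

We identify one line through the origin of $X$ with $\mathbb R$. If $p\le 0$, then (1) fails. Also $A_p(0,1)=0$, so $\rho_{p,q}(0,1)$ is not a positive real number and $\rho_{p,q}$ is not a metric.

Assume therefore that $0<p\le\infty$. Up to a positive constant factor, $\rho_{p,q}$ equals
$$d(x,y)=\frac{|x-y|}{M(|x|,|y|)},\qquad M(s,t)=(s^p+t^p)^{q/p},$$
where $M(s,t)=\max\{s,t\}^q$ if $p=\infty$.

### 2.1. The defect on a ray

Let $p<\infty$ and $S=s^p+t^p$. The function $F(s,t)=(t-s)S^{-q/p}$ is smooth on $(0,\infty)^2$ and equals $d(s,t)$ for $s\le t$. Differentiating $F_t=S^{-q/p}-q(t-s)t^{p-1}S^{-q/p-1}$ with respect to $s$ gives
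$$
\begin{aligned}
F_{st}&=qS^{-q/p-2}\Big[(t^{p-1}-s^{p-1})S+(p+q)(st)^{p-1}(t-s)\Big]\\
&=qS^{-q/p-2}\Big[t^{2p-1}-s^{2p-1}+(p+q-1)(st)^{p-1}(t-s)\Big].
\end{aligned}
$$
With $t/s=e^{2\tau}$, the last bracket equals $2(st)^{p-1/2}K(\tau)$, where
$$K(\tau)=(p+q-1)\sinh\tau+\sinh\big((2p-1)\tau\big).$$
Let $0<a<c<b$. Integrating $F_{st}$ over $[a,c]\times[c,b]$ and using $F(c,c)=0$, we obtain
$$d(a,c)+d(c,b)-d(a,b)=2q\int_a^c\!\!\int_c^b\frac{(st)^{p-1/2}}{S^{q/p+2}}\;K\Big(\frac12\log\frac ts\Big)\,dt\,ds.\tag{2}$$

### 2.2. From a ray to the whole space

The following is a form of Hästö's reduction theorem [3, §3]. In it, $M$ is a general weight.

**Lemma.** *Let $M\colon[0,\infty)^2\to[0,\infty)$ be symmetric, and positive except possibly at $(0,0)$. Assume:*

**(A)** *For each $r\ge0$, $M(r,t)$ is nondecreasing in $t\ge 0$ and $M(r,t)/t$ is nonincreasing in $t>0$.*

**(B)** *For $0\le a<c<b$,*
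$$\frac{b-a}{M(a,b)}\le\frac{c-a}{M(a,c)}+\frac{b-c}{M(c,b)}.$$

*Then $|x-y|/M(|x|,|y|)$, taken to be $0$ for $x=y$, is a metric on $X$.*

*Proof.* We need only prove the triangle inequality for distinct points $x,y,z$, with $z$ as the intermediate point. Put $a=|x|$, $b=|y|$, $c=|z|$, and assume by symmetry that $a\le b$. If $c=0$, then $M(a,c)$ and $M(c,b)$ are at most $M(a,b)$, so the triangle inequality for the norm suffices.

Let $c>0$. We use Ptolemy's inequality
$$c\,|x-y|\le b\,|x-z|+a\,|z-y|.$$
It is trivial if $a=0$. Otherwise it is the triangle inequality for the points $x/a^2$, $z/c^2$, $y/b^2$, since $|x/a^2-y/b^2|=|x-y|/(ab)$ and likewise for the other two pairs. Hence $|x-y|\le m(|x-z|,|z-y|)$, where
$$m(u,v)=\min\Big\{u+v,\ \frac{bu+av}{c}\Big\}.$$
So it is enough to show that
$$\frac{m(u,v)}{M(a,b)}\le\frac{u}{M(a,c)}+\frac{v}{M(c,b)}\qquad\text{for all }u,v\ge0.\tag{3}$$

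The two linear forms defining $m$ differ by $\big((b-c)u-(c-a)v\big)/c$. Thus $m$ is linear on the whole quadrant unless $a<c<b$. In that case it is linear on each side of the ray through $(c-a,b-c)$. It therefore suffices to check (3) at $(1,0)$, at $(0,1)$ and, if $a<c<b$, at $(c-a,b-c)$.

At the first two points, (3) reads
$$\min\{1,b/c\}\,M(a,c)\le M(a,b),\qquad \min\{1,a/c\}\,M(b,c)\le M(b,a),$$
and both inequalities hold by (A). At the third point $m=b-a$, and (3) is (B). ∎

### 2.3. Sufficiency

Assume (1). Since $0<q\le1$, the weight $M(r,t)$ is nondecreasing in $t$ and $M(r,t)/t=t^{q-1}M(r/t,1)$ is nonincreasing. This is (A).

Let $p<\infty$ and $\tau\ge0$. If $p\ge\frac12$, both terms of $K(\tau)$ are nonnegative. If $p<\frac12$, convexity of $\sinh$ on $[0,\infty)$ gives $\sinh((1-2p)\tau)\le(1-2p)\sinh\tau$, so
$$K(\tau)\ge(3p+q-2)\sinh\tau\ge0.$$
Thus (2) gives (B) for $a>0$ and $p<\infty$. The cases $a=0$ and $p=\infty$ follow by taking limits. By the Lemma, $d$ is a metric.

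### 2.4. Necessity

Assume that $d$ is a metric. Note that $d(0,t)=|t|^{1-q}$ for $t\ne0$. If $q<0$, then
$$d(-1,2)\ge3\cdot2^{-q}>1+2^{1-q}=d(-1,0)+d(0,2).$$
Hence $q>0$.

Next, for every $c>0$,
$$1=d(0,1)\le d(0,c)+d(c,1)=c^{1-q}+\frac{|1-c|}{M(1,c)}.\tag{4}$$
For $c\ge1$ the right side is at most $2c^{1-q}$. Letting $c\to\infty$ shows that $q\le1$. This settles the case $p=\infty$, so let $p<\infty$.

If $p<1-q$, then both $c^{1-q}$ and $c$ are $o(c^p)$ as $c\to0$. The right side of (4) is then $1-(q/p)c^p+o(c^p)$, which is less than $1$ for small $c$. Hence $p\ge1-q$.

Finally, $K(0)=0$ and $K'(0)=3p+q-2$. If $3p+q<2$, then $K(\tau)<0$ for all small $\tau>0$. The right side of (2) is then negative when $b/a$ is close to $1$, contradicting the triangle inequality. Hence $p\ge(2-q)/3$, and the theorem is proved. ∎

## 3. Two complements

### 3.1. Product weights

The other classification stated in the introduction of [3] also follows from the Lemma. The deduction is Hästö's, and we include it for completeness.

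**Corollary** ([3, §1]). *Let $f\colon[0,\infty)\to(0,\infty)$. Then $|x-y|/\big(f(|x|)f(|y|)\big)$ is a metric on $X$ if and only if $f$ is nondecreasing, $f(t)/t$ is nonincreasing, and $f$ is convex.*

*Proof.* For $M(s,t)=f(s)f(t)$, condition (A) consists of the two monotonicity conditions. Condition (B) reads
$$(b-a)f(c)\le(c-a)f(b)+(b-c)f(a),$$
which is convexity. So the conditions are sufficient.

Conversely, (B) is an instance of the triangle inequality. For $s>0$ and $t\ge0$, the triangle inequality from $-s$ to $s$ through $t$ reads $f(t)\le\max\{1,t/s\}f(s)$. This gives both monotonicity conditions. ∎

### 3.2. Removing the origin

A convention in [3, §2.4] removes the origin from $X$ when the weight vanishes at $(0,0)$. Under that reading, the classification gains exactly one pair of exponents.

**Proposition.** *Let $q\neq0$. Then $\rho=\rho_{p,q}$ is a metric on $X\setminus\{0\}$ if and only if (1) holds or $(p,q)=(0,2)$.*

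*Proof.* If $p>0$, then $\rho$ is continuous away from $(0,0)$. The triangle inequality on $X\setminus\{0\}$ therefore extends to all triples of distinct points of $X$, and the Theorem applies.

Let $p\le0$, and suppose that $\rho$ is a metric on $X\setminus\{0\}$. The triangle inequality from $-1$ to $1$ through $\frac12$ gives $A_p(1,\frac12)^q\le1$, so $q>0$. Consequently $\rho(\varepsilon,1)\to\infty$ as $\varepsilon\downarrow0$. Since $|\rho(\varepsilon,2)-\rho(\varepsilon,1)|\le\rho(1,2)$, the ratio $\rho(\varepsilon,2)/\rho(\varepsilon,1)$ tends to $1$. By the definition of $\rho$, this ratio tends to $2$ if $p<0$ and to $2^{1-q/2}$ if $p=0$. Hence $(p,q)=(0,2)$.

Conversely, $\rho_{0,2}(x,y)=\big|\,x/|x|^2-y/|y|^2\,\big|$ is a metric on $X\setminus\{0\}$. ∎
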